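\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\NP}{{\sf NP}}
\newcommand{\ssi}{\subseteq_{\mathrm{i}}}

\title{$5$-Colouring $H$-Free Graphs: a Complete Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\sc $k$-Colouring} problem asks whether the vertices of a graph can be coloured with $k$ colours so that adjacent vertices get different colours. A graph is $H$-free if none of its induced subgraphs is isomorphic to $H$. We write $P_t$ for the $t$-vertex path.

\medskip\noindent
The complexity of {\sc List $5$-Colouring} for $H$-free graphs is known for every $H$ (Hajebi, Li and Spirkl, SIDMA 2022). By a recent result of Rz\k{a}\.{z}ewski (2026), so is the complexity of {\sc $k$-Colouring} for every $k\geq 6$. For {\sc $5$-Colouring}, infinitely many cases remained open, starting with $H=P_4+P_2$. We settle all of them: {\sc $5$-Colouring} for $H$-free graphs is polynomial-time solvable if $H$ is an induced subgraph of $rP_3$, $P_5+rP_1$ or $P_4+rP_2$ for some $r$, and is \NP-complete otherwise. The same holds for {\sc $5$-Precolouring Extension}. The third family is special to this setting, as allowing either lists or a sixth colour makes it \NP-complete.

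\medskip\noindent
The main step is an algorithm for $(P_4+rP_2)$-free graphs. It confines each colour class to a $P_4$-free subgraph and refines these subgraphs until the problem can be expressed in $2$-SAT. We complement it by proving that {\sc $5$-Colouring} is \NP-complete for $(P_4+P_3)$-free graphs.
\end{abstract}

\section{Introduction}

A long-standing goal in algorithmic graph theory is to determine exactly which forbidden induced subgraphs make colouring with a fixed number of colours tractable; see the survey~\cite{GJPS17}. In this paper we reach this goal for five colours.

A {\it $k$-colouring} of a graph $G=(V,E)$ gives each vertex a colour from $[k]=\{1,\ldots,k\}$ so that the two ends of each edge get different colours. We consider three problems, in increasing order of generality, with $k$ fixed in each. {\sc $k$-Colouring} asks whether $G$ has a $k$-colouring. {\sc $k$-Precolouring Extension} asks whether a given $k$-colouring of an induced subgraph extends to a $k$-colouring of $G$. In {\sc List $k$-Colouring}, each vertex $v$ comes with a {\it list} $L(v)\subseteq[k]$, and we seek an {\it $L$-colouring}: a $k$-colouring in which every vertex takes a colour from its list.

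We write $H\ssi G$ if $H$ is isomorphic to an induced subgraph of $G$; otherwise $G$ is {\it $H$-free}. If $G$ is $H_i$-free for $i=1,\ldots,p$, it is {\it $(H_1,\ldots,H_p)$-free}. Disjoint union is denoted by $+$, and $rH$ consists of $r$ disjoint copies of $H$. The $t$-vertex path and complete graph are $P_t$ and $K_t$. A {\it linear forest} is a graph whose components are paths.

Width parameters account for several of the known algorithms. {\sc List $k$-Colouring} takes polynomial time when a branch decomposition of bounded mim-width is available, and an input containing $K_{k+1}$ can be rejected at once. Brettell, Horsfield, Munaro and Paulusma used this to prove the following, where $K^1_{1,s}$ is the star with $s$ leaves with every edge subdivided once.

\begin{theorem}[\cite{BHMP22}]\label{t-mim}
For all $k,s,t\geq 1$, a branch decomposition of bounded mim-width can be found in polynomial time for $(K_{k+1},K^1_{1,s},P_t)$-free graphs. Hence {\sc List $k$-Colouring} is polynomial-time solvable for $(K^1_{1,s},P_t)$-free graphs.
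\end{theorem}

\noindent
Arguments of this kind do not distinguish between the three problems. We will see that the classification for five colours does distinguish between them, and so it needs a different method.

\subsection*{Related Work}

When the number of colours is part of the input, the classification for $H$-free graphs is due to Kr\'al', Kratochv\'{\i}l, Tuza and Woeginger~\cite{KKTW01}. For fixed $k$, two families of graphs $H$ give tractable cases whatever the value of $k$. The first extends the algorithm of Ho\`ang et al.~\cite{HKLSS10} for $P_5$-free graphs and is also covered by Theorem~\ref{t-mim}. The second was obtained for $k=5$ in~\cite{HLS22} and for all $k$ in~\cite{CHS24}.

\begin{theorem}[\cite{CHS24,CGKP15,HLS22}]\label{t-easy}
For all $k,r\geq 1$, {\sc List $k$-Colouring} is polynomial-time solvable for $(P_5+rP_1)$-free graphs and for $rP_3$-free graphs.
\end{theorem}

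\noindent
The known hardness results for $k\geq 5$ are as follows.

\begin{theorem}\label{t-known}
Let $k\geq 5$. Then {\sc $k$-Colouring} is \NP-complete for $H$-free graphs if
\begin{enumerate}
\item[(a)] $H$ is not a linear forest~\cite{EHK98,LG83};
\item[(b)] $H=P_6$~\cite{Hu16} or $H=2P_4$~\cite{HLS22};
\item[(c)] $k=5$ and $H=P_5+P_2$~\cite{CHSZ21};
\item[(d)] $k\geq 6$ and $H=P_4+P_2$~\cite{Rz26}.
\end{enumerate}
\end{theorem}

\noindent
In addition, {\sc List $5$-Colouring} is \NP-complete for $(P_4+P_2)$-free graphs~\cite{CGKP15}. It follows that, unless ${\sf P}=\NP$, Theorem~\ref{t-easy} covers all tractable cases of {\sc List $k$-Colouring} for $k\geq 5$ and of {\sc $k$-Colouring} for $k\geq 6$.

For {\sc $5$-Colouring}, as Hajebi, Li and Spirkl~\cite{HLS22} pointed out, these results leave open every graph $H$ with $P_4+P_2\ssi H\ssi P_4+rP_3$ for some $r$. Rz\k{a}\.{z}ewski~\cite{Rz26} recently noted that even the smallest case, $H=P_4+P_2$, was unresolved.

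\subsection*{Our Results}

We prove two theorems, which together cover all these cases.

\begin{theorem}\label{t-alg}
For every $r\geq 1$, {\sc $5$-Precolouring Extension}, and hence {\sc $5$-Colouring}, is polynomial-time solvable for $(P_4+rP_2)$-free graphs.
\end{theorem}

\begin{theorem}\label{t-hard}
{\sc $5$-Colouring} is \NP-complete for $(P_4+P_3)$-free graphs.
\end{theorem}

\noindent
They yield the dichotomy for $k=5$. We state it together with the known one for $k\geq 6$.

\begin{corollary}\label{c-main}
Let $k\geq 5$ and let $H$ be a graph. For $H$-free graphs, {\sc $k$-Colouring} and {\sc $k$-Precolouring Extension} are polynomial-time solvable if, for some $r\geq 1$,
\begin{itemize}
\item $H\ssi rP_3$ or $H\ssi P_5+rP_1$, or
\item $k=5$ and $H\ssi P_4+rP_2$.
\end{itemize}
In every other case both problems are \NP-complete.
\end{corollary}

\begin{proof}
The algorithms are those of Theorems~\ref{t-easy} and~\ref{t-alg}. Suppose that none of the conditions holds. By Theorem~\ref{t-known}(a) and~(b), we may assume that $H$ is a $P_6$-free linear forest. A largest component of $H$ then has four or five vertices, and some other component has an edge. If $k\geq 6$, we apply Theorem~\ref{t-known}(d). If $k=5$ and $P_5\ssi H$, we apply Theorem~\ref{t-known}(c). In the remaining case, $k=5$, one component is $P_4$ and another has at least three vertices, so Theorem~\ref{t-hard} applies.
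\end{proof}

\noindent
Assume that ${\sf P}\neq\NP$. Then Theorem~\ref{t-alg} is best possible in three respects, already for $r=1$: we cannot replace $P_2$ by $P_3$, allow a sixth colour, or allow lists. Moreover, the graphs $H$ with $P_4+P_2\ssi H\ssi P_4+rP_2$ for some $r$ are exactly those for which {\sc $5$-Colouring} is tractable but {\sc List $5$-Colouring} is not. In particular, Theorem~\ref{t-alg} cannot be obtained by extending Theorem~\ref{t-mim} to $(K_6,P_4+rP_2)$-free graphs.

\smallskip
Our algorithm has three steps. First, we find polynomially many $P_4$-free induced subgraphs such that every colour class lies in one of them. Galby, de Lima, Munaro and Nikabadi~\cite{GLMN26} call such a family $P_4$-amiable, and construct one of quasi-polynomial size for $rP_4$-free graphs. We need an extra condition on the vertices \emph{outside} each subgraph. Arbitrary lists would destroy this condition, but precolourings preserve it. The construction uses a theorem of Ding, Seymour and Winkler, applied to neighbourhoods in a colour class as in~\cite{HLS22}. A related partition of $(P_4+rP_1)$-free graphs into a $P_4$-free part and a densely attached part appears in~\cite{Rz26}.

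Second, we shrink the five chosen subgraphs by branching. As in the quasi-polynomial algorithm of Pilipczuk, Pilipczuk and Rz\k{a}\.{z}ewski~\cite{PPR21}, we measure progress by counting small subgraphs. Here a count drops by a constant factor in \emph{every} one of at most five branches, so the search tree has polynomial size.

Third, we show that the components of the resulting subgraphs are nested within larger blocks. With five colours, each vertex lies in at most two blocks, and the choice between them is governed by a $2$-SAT formula.

Theorems~\ref{t-alg} and~\ref{t-hard} are proved in Sections~\ref{s-alg} and~\ref{s-hard}, respectively. Section~\ref{s-con} contains some open questions.

\section{The Proof of Theorem~\ref{t-alg}}\label{s-alg}

Two disjoint vertex sets are {\it complete} to each other if all edges between them are present, and {\it anticomplete} if none is. We use these words for single vertices and subgraphs as well. The set of neighbours of $v$ is $N(v)$, and $N(S)=\bigcup_{v\in S}N(v)$. We let $\omega(S)$ be the largest size of a clique in the induced subgraph $G[S]$. The word ``maximal'' always refers to inclusion.

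We rely on two known results.

\begin{lemma}[\cite{CLS81}]\label{l-cograph}
Let $F$ be a non-empty $P_4$-free graph.
\begin{enumerate}
\item[(a)] If $F$ is connected and has at least two vertices, then $V(F)$ can be partitioned into two non-empty sets that are complete to each other.
\item[(b)] Every maximal clique of $F$ meets every maximal independent set of $F$.
\end{enumerate}
\end{lemma}

\noindent
For a hypergraph whose edges are non-empty, let $\tau$ be the least size of a vertex set meeting all edges, and let $\nu$ be the largest number of pairwise disjoint edges. Let $\lambda$ be the largest $\ell\geq 2$ for which there are $\ell$ edges such that every two of them share a vertex lying in none of the other $\ell-2$. If there is no such $\ell$, set $\lambda=2$.

\begin{lemma}[\cite{DSW94}]\label{l-dsw}
Every such hypergraph satisfies $\tau\leq 11\lambda^2(\lambda+\nu+3)\binom{\lambda+\nu}{\nu}^2$.
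\end{lemma}

\noindent
For the rest of this section, $r\geq 1$ is fixed and $G=(V,E)$ is a $(K_6,P_4+rP_2)$-free graph on $n$ vertices. Given $W\subseteq V$, we call a vertex $v\notin W$
\begin{itemize}
\item {\it guarded for $W$} if $v$ is adjacent to an isolated vertex of $G[W]$;
\item {\it heavy for $W$} if $G[W\setminus N(v)]$ is $rP_2$-free.
\end{itemize}
The set $W$ is a {\it container} if $G[W]$ is $P_4$-free and every vertex outside $W$ is guarded or heavy for~$W$. This can be tested in polynomial time.

\begin{lemma}\label{l-shrink}
If $W$ is a container and $q\in W$, then $W\setminus N(q)$ is a container.
\end{lemma}

\begin{proof}
Both $q$ and all isolated vertices of $G[W]$ are isolated vertices of $G[W\setminus N(q)]$. So the removed vertices become guarded, and guarded vertices stay guarded. Heavy vertices stay heavy.
\end{proof}

\begin{lemma}\label{l-containers}
In polynomial time we can compute a family of containers such that every maximal independent set of $G$ is a subset of one of them.
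\end{lemma}

\begin{proof}
Let $m=3r+4$. By Ramsey's Theorem, there is a constant $R$, depending only on $r$, such that any $R$ vertices of $G$ include $m$ pairwise non-adjacent ones. Let $I$ be a maximal independent set. Consider the hypergraph on $I$ whose edges are the sets $N(v)\cap I$ for $v\in V\setminus I$. These sets are non-empty, as $I$ is maximal.

We claim that $\lambda<R$. Otherwise there are pairwise non-adjacent vertices $v_1,\ldots,v_m\notin I$ and vertices $u_1,\ldots,u_{m-1}\in I$ such that the neighbours of $u_a$ among $v_1,\ldots,v_m$ are exactly $v_a$ and $v_{a+1}$. Then $v_1u_1v_2\cdots u_{m-1}v_m$ is an induced path on at least $3r+4$ vertices. It contains an induced $P_4+rP_2$, a contradiction.

\medskip\noindent
{\it Case 1: $\nu<R$.} By Lemma~\ref{l-dsw}, there is a set $S\subseteq I$, of size at most a constant $\tau_r$, such that $I=V\setminus N(S)$. The set $I$ is itself a container, since every vertex outside it is guarded.

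\medskip\noindent
{\it Case 2: $\nu\geq R$.} There are pairwise non-adjacent vertices $p_1,\ldots,p_m\notin I$ whose neighbourhoods in $I$ are pairwise disjoint. Choose $s_a\in N(p_a)\cap I$ for each $a$. The edges $s_ap_a$ are pairwise anticomplete. Define
\begin{equation}\label{e-W}
W=\bigl\{v\in V:\ N(v)\cap\{s_1,\ldots,s_m\}=\emptyset\ \text{ and }\ |N(v)\cap\{p_1,\ldots,p_m\}|\leq 1\bigr\}.
\end{equation}
Then $I\subseteq W$, each $s_a$ is isolated in $G[W]$, and no $p_a$ lies in $W$. Hence the following holds.
\begin{itemize}
\item[$(*)$] If $Y\subseteq W$ and $G[Y]$ has no isolated vertex, then $Y$ is anticomplete to all but at most $|Y|$ of the edges $s_ap_a$.
\end{itemize}
As $m-4\geq r$, it follows from $(*)$ that $G[W]$ is $P_4$-free.

Let $v\notin W$ be a vertex that is not guarded. Then $v$ is adjacent to no $s_a$, so it is not one of $p_1,\ldots,p_m$ and it has at least two neighbours among them. For any two such neighbours $p_a,p_b$, the path $s_ap_avp_b$ is an induced $P_4$. This path is anticomplete to $s_cp_c$ whenever $p_c\notin N(v)$. So there are at most $r-1$ such indices $c$, and $v$ has more than $2r+2$ neighbours among $p_1,\ldots,p_m$. Suppose that some $Y\subseteq W\setminus N(v)$ induces $rP_2$. By $(*)$, we can choose the neighbours $p_a,p_b$ so that $s_ap_avp_b$ is anticomplete to $Y$, a contradiction. Thus $v$ is heavy, and $W$ is a container.

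\medskip
It therefore suffices to generate the sets $V\setminus N(S)$ for all $S$ with $|S|\leq\tau_r$, and the sets~\eqref{e-W} for all choices of $2m$ vertices, and to keep those that are containers.
\end{proof}

We next choose one container for each colour. A {\it state} is a tuple $(W_1,\ldots,W_5)$ of containers. It defines lists $L(v)=\{i\in[5]: v\in W_i\}$. A {\it cover} is a tuple $(I_1,\ldots,I_5)$ of maximal independent sets of $G$ whose union is $V$. The state {\it admits} this cover if $I_i\subseteq W_i$ for every $i$.

A {\it piece} of a state is a pair $(i,K)$, where $K$ is the vertex set of a component of $G[W_i]$ and $|K|\geq 2$. We say that the vertices of $K$ lie in this piece. An edge $uv$ is {\it active} if $L(u)\cap L(v)\neq\emptyset$. Each vertex lies in at most five pieces, and the two ends of an active edge lie in a common piece.

For $\Lambda,\Lambda'\subseteq[5]$ with $\Lambda\cap\Lambda'\neq\emptyset$, let
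\[
E(\Lambda,\Lambda')=\{(u,v):\ uv\in E,\ \Lambda\subseteq L(u),\ \Lambda'\subseteq L(v)\}.
\]
A piece {\it hits} the pair $(u,v)$ if $u$ or $v$ lies in it. Put $d=10r+10$. A state is {\it reduced} if
\begin{enumerate}
\item[(R1)] no list is empty, and every vertex lying in a piece has a list of size at least~$2$;
\item[(R2)] whenever $E(\Lambda,\Lambda')\neq\emptyset$, every piece hits fewer than $|E(\Lambda,\Lambda')|/d$ of its pairs.
\end{enumerate}

\begin{lemma}\label{l-branch}
Given a state $(W_1,\ldots,W_5)$, we can compute in polynomial time a family of reduced states $(W'_1,\ldots,W'_5)$, each with $W'_i\subseteq W_i$ for all $i$, such that every cover admitted by the given state is admitted by a member of the family.
\end{lemma}

\begin{proof}
We repeatedly apply the first applicable rule below. If none applies, the current state is reduced and we output it.
\begin{description}
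\item[Rule 1.] If some list is empty, discard the state.
\item[Rule 2.] If $L(v)=\{i\}$ and $v$ lies in a piece, replace $W_i$ by $W_i\setminus N(v)$.
\item[Rule 3.] If (R2) fails for $(\Lambda,\Lambda')$ and a piece $(i,K)$, take a maximal clique $Q$ of $G[K]$. For each $q\in Q$, create a branch in which $W_i$ is replaced by $W_i\setminus N(q)$.
\end{description}
By Lemma~\ref{l-shrink}, all tuples produced are states. Suppose that the current state admits a cover $(I_1,\ldots,I_5)$. Then Rule~1 does not apply. In Rule~2 we have $v\in I_i$, so the cover is still admitted. In Rule~3, the set $I_i$ is a maximal independent set of $G[W_i]$, so $I_i\cap K$ is a maximal independent set of $G[K]$. By Lemma~\ref{l-cograph}(b) it contains some $q\in Q$, and the branch for $q$ admits the cover.

Rules~2 and~3 strictly shrink some $W_i$, so the search tree has depth at most $5n$. Only Rule~3 branches, and it creates at most five branches as $G$ is $K_6$-free. It thus suffices to show that Rule~3 is used $O(\log n)$ times on each path from the root. Define
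\[
\rho(v)=\sum_{i\in L(v)}\omega(K_i(v))
\qquad\text{and}\qquad
\mu(\Lambda,\Lambda')=\sum_{(u,v)\in E(\Lambda,\Lambda')}\bigl(\rho(u)+\rho(v)\bigr),
\]
where $K_i(v)$ is the vertex set of the component of $G[W_i]$ containing $v$. As $1\leq\rho(v)\leq 25$ whenever $L(v)\neq\emptyset$, we have
\[
|E(\Lambda,\Lambda')|\leq\mu(\Lambda,\Lambda')\leq 50\,|E(\Lambda,\Lambda')|\leq 50n^2.
\]
When containers shrink, no value $\rho(v)$ increases and no set $E(\Lambda,\Lambda')$ gains a pair. So no value $\mu(\Lambda,\Lambda')$ ever increases.

Consider any branch $q$ of an application of Rule~3. By Lemma~\ref{l-cograph}(a), the set $K$ splits into non-empty sets $K^1\ni q$ and $K^2$ that are complete to each other. Then $K\setminus N(q)\subseteq K^1$ and $\omega(K^1)<\omega(K)$. Hence $\rho(v)$ strictly decreases for every $v\in K$. Each pair hit by $(i,K)$ therefore either leaves $E(\Lambda,\Lambda')$ or contributes less than before. So $\mu(\Lambda,\Lambda')$ drops by at least $|E(\Lambda,\Lambda')|/d\geq\mu(\Lambda,\Lambda')/(50d)$. Along one path, this happens at most $1+50d\ln(50n^2)$ times for each of the at most $2^{10}$ pairs $(\Lambda,\Lambda')$.
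\end{proof}

In Lemmas~\ref{l-copies}--\ref{l-2sat} we fix a reduced state $(W_1,\ldots,W_5)$ with lists $L$. The purpose of (R2) is to supply many copies of each active edge.

\begin{lemma}\label{l-copies}
Let $uv$ be an active edge and let $Y\subseteq V$ with $|Y|\leq 4$. There are pairwise anticomplete edges $u_1v_1,\ldots,u_rv_r$ of $G-Y$ such that $L(u)\subseteq L(u_a)$ and $L(v)\subseteq L(v_a)$ for every $a$, and no active edge joins any $u_a$ or $v_a$ to $Y$.
\end{lemma}

\begin{proof}
We choose the edges one at a time. Let $Y'$ consist of $Y$ and the ends of the at most $r-1$ edges chosen so far. At most $5(2r+2)=d$ pieces contain a vertex of $Y'$. The set $E(L(u),L(v))$ is non-empty, so by (R2) it contains a pair $(u_a,v_a)$ hit by none of these pieces. As $u_a$ and $v_a$ lie in a piece, neither belongs to $Y'$. As the ends of an active edge share a piece, no active edge joins $u_a$ or $v_a$ to $Y'$. Finally, the lists of all chosen vertices contain $L(u)\cap L(v)$, so any edge between two of them is active. Hence $u_av_a$ is anticomplete to the earlier edges.
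\end{proof}

\noindent
We call these edges {\it copies of $uv$ avoiding $Y$}. For an active edge $uv$, let
\[
Z(uv)=\{w\in V:\ L(w)\cap L(u)\neq\emptyset\ \text{ and }\ L(w)\cap L(v)\neq\emptyset\}.
\]
Note that $W_i\subseteq Z(uv)$ for every $i\in L(u)\cap L(v)$.

\begin{lemma}\label{l-Z}
Let $uv$ be an active edge and let $Z=Z(uv)$.
\begin{enumerate}
\item[(a)] $G[Z]$ is $P_4$-free.
\item[(b)] If $i\in L(u)\cap L(v)$, then every $w\in Z\setminus W_i$ is guarded for $W_i$.
\item[(c)] If $j\in[5]$ and $xy$ is an edge of $G[Z\cap W_j]$, then every $w\in Z\setminus W_j$ is adjacent to both or neither of $x$ and $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every edge between $Z$ and a copy of $uv$ is active. So if $Y\subseteq Z$ and $|Y|\leq 4$, then the copies of $uv$ avoiding $Y$ form an induced $rP_2$ that is anticomplete to $Y$. As $G$ is $(P_4+rP_2)$-free, this proves~(a). For~(b), take $Y=\{w\}$. The copies lie in $W_i\setminus N(w)$, so $w$ is not heavy for $W_i$ and must be guarded.

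For~(c), suppose that $w$ is adjacent to $x$ but not to $y$. Let $M$ be the set of ends of $r$ copies of $xy$ avoiding $\{x,y\}$. Then $M\subseteq Z\cap W_j$, because each list in $M$ contains $L(x)$ or $L(y)$. In particular, $M$ is anticomplete to $\{x,y\}$.

We claim that $w$ has a neighbour $z\in M$. This is immediate if $w$ is heavy for $W_j$. Otherwise, $w$ is adjacent to an isolated vertex $q$ of $G[W_j]$. Then $qwxy$ is an induced $P_4$, and $\{q,x,y\}$ is anticomplete to $M$. The claim follows since $G$ is $(P_4+rP_2)$-free. Now $zwxy$ is an induced $P_4$ in $G[Z]$, contradicting~(a).
\end{proof}

\noindent
The next lemma describes how pieces of different colours overlap.

\begin{lemma}\label{l-nest}
Let $(i,K)$ and $(j,K')$ be pieces.
\begin{enumerate}
\item[(a)] Suppose that $v\in K\cap K'$ has neighbours $u\in K$ and $w\in K'$, possibly equal, with $L(u)\cap L(w)\neq\emptyset$. Then $K\subseteq K'$ or $K'\subseteq K$.
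\item[(b)] If $K\subseteq K'$, then every vertex of $K'\setminus K$ is complete or anticomplete to $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) First suppose that $w\notin K$. Then $w\notin W_i$, as $w$ has a neighbour in $K$. The set $Z=Z(uv)$ contains $W_i\cup\{w\}$. Applying Lemma~\ref{l-Z}(c) to the edges of the connected graph $G[K]$ shows that $w$ is complete to $K$. By Lemma~\ref{l-Z}(b), $w$ is adjacent to an isolated vertex $q$ of $G[W_i]$. Note that $q\in Z$ and that $q$ is anticomplete to $K$.

The vertex $q$ is adjacent to exactly one end of the edge $wv$ of $G[Z\cap W_j]$. So $q\in W_j$ by Lemma~\ref{l-Z}(c). Thus $wq$ is also an edge of $G[Z\cap W_j]$. Every vertex of $K$ is adjacent to exactly one end of this edge, so Lemma~\ref{l-Z}(c) gives $K\subseteq W_j$. As $G[K]$ is connected and contains $v$, we get $K\subseteq K'$.

Now suppose that $w\in K$. Let $C$ be the vertex set of the component of $G[K\cap K']$ containing the edge $vw$. If $C=K'$, then $K'\subseteq K$. Otherwise some $v'\in C$ has a neighbour $w'\in K'\setminus C$, and $w'\notin K$ by the choice of $C$. Let $u'$ be a neighbour of $v'$ in $C$. Then $j\in L(u')\cap L(w')$, so the first case applies to $u',v',w'$.

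(b) Let $uv$ be an edge of $G[K]$. Then $K'\subseteq W_j\subseteq Z(uv)$. Let $w\in K'\setminus K$. If $w\in W_i$, then $w$ is anticomplete to $K$. If not, we apply Lemma~\ref{l-Z}(c) to the edges of $G[K]$.
\end{proof}

A {\it block} is a maximal member of the set family $\{K:(i,K)\text{ is a piece}\}$. Every block induces a component of some $G[W_j]$, so its vertices have a common colour in their lists. By Lemma~\ref{l-nest}(a), the following holds.
\begin{itemize}
\item[(B)] If $v$ lies in distinct blocks $B$ and $B'$, and $u\in B$ and $w\in B'$ are neighbours of $v$, then $L(u)\cap L(w)=\emptyset$.
\end{itemize}
Taking $u=w$ shows that no edge lies in two blocks. Hence, for every piece $(i,K)$, exactly one block contains $K$. Moreover, by (B) and (R1), a vertex in three blocks would have three neighbours with pairwise disjoint lists of size at least~$2$. As there are only five colours, {\it every vertex lies in at most two blocks}.

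A vertex is {\it free} if it is an isolated vertex of some $G[W_i]$. A non-free vertex $v$ lies in a piece $(i,K)$ for each $i\in L(v)$, so it lies in one or two blocks. A non-free vertex in two blocks is a {\it port}. For a block $B$ and $v\in B$, let
\[
L_B(v)=\{i:\ \text{there is a piece $(i,K)$ with } v\in K\subseteq B\}.
\]

\begin{lemma}\label{l-clique}
Let $B$ be a block and let $A\subseteq B$. If $G[A]$ has no $L_B$-colouring, then $A$ contains a clique that has no $L_B$-colouring and includes at most two ports.
\end{lemma}

\begin{proof}
List the pieces contained in $B$ as $(i_1,D_1),\ldots,(i_s,D_s)$, with $|D_1|\leq\cdots\leq|D_s|$. Any two vertices of $B$ have intersecting lists, so Lemma~\ref{l-nest}(a) gives
\begin{equation}\label{e-laminar}
D_a\subseteq D_b\quad\text{whenever } a\leq b \text{ and } D_a\cap D_b\neq\emptyset.
\end{equation}

We colour greedily. Let $U_0=A$. For $a=1,\ldots,s$, take a maximal independent set $J_a$ of $G[U_{a-1}\cap D_a]$, give it colour $i_a$, and put $U_a=U_{a-1}\setminus J_a$. Distinct pieces of the same colour are anticomplete, so this is an $L_B$-colouring of $G[A\setminus U_s]$. Hence there is a vertex $v\in U_s$.

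Working backwards from $Q_s=\{v\}$, we construct cliques $Q_s\subseteq Q_{s-1}\subseteq\cdots\subseteq Q_0$ with $Q_a\subseteq U_a$. If $Q_a\cap D_a=\emptyset$, let $Q_{a-1}=Q_a$. Otherwise, call the index $a$ {\it used}, and extend $Q_a\cap D_a$ to a maximal clique of $G[U_{a-1}\cap D_a]$. By Lemma~\ref{l-cograph}(b), this clique contains a vertex $z_a\in J_a$, and $z_a\notin Q_a$ as $Q_a\subseteq U_a$. Every vertex of $Q_a\setminus D_a$ has a neighbour in $D_a$, so it is adjacent to $z_a$ by Lemma~\ref{l-nest}(b). Thus $Q_{a-1}=Q_a\cup\{z_a\}$ is a clique. In the end, there are exactly $|Q_0|-1$ used indices.

We claim that $a$ is used whenever $D_a$ meets $Q_0$. Let $b$ be the largest index such that $D_a$ meets $Q_b$, and suppose that $b<a$. Then $b+1$ is used and $z_{b+1}\in D_a$, so $D_{b+1}\subseteq D_a$ by~\eqref{e-laminar}. As $D_{b+1}$ meets $Q_{b+1}$, so does $D_a$, contradicting the choice of $b$. Hence $b\geq a$ and $D_a$ meets $Q_a$, as claimed. It follows that at most $|Q_0|-1$ colours appear in the lists $L_B$ on $Q_0$. So the clique $Q_0$ has no $L_B$-colouring.

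We are done unless $Q_0$ includes three ports $v_1,v_2,v_3$. In that case, let $j$ be such that $(j,B)$ is a piece. For $a\in\{1,2,3\}$, let $B_a$ be the other block containing $v_a$, let $c_a$ be such that $(c_a,B_a)$ is a piece, and let $w_a$ be a neighbour of $v_a$ in $B_a$. Then $c_a\in L(v_a)\cap L(w_a)$ and $c_a\notin L_B(v_a)$. By~(B), the lists $L(w_a)$ and $L(v_b)$ are disjoint for $a\neq b$. In particular, $c_1\notin L(v_2)$ and $c_2\notin L(v_1)$, so $j,c_1,c_2$ are distinct. The set $L(v_1)\cup L(v_2)$ contains these three colours and is disjoint from $L(w_3)$, which has at least two colours. Therefore $L(v_1)\cup L(v_2)=\{j,c_1,c_2\}$, and so $L_B(v_1)=L_B(v_2)=\{j\}$. Now $\{v_1,v_2\}$ is the required clique.
\end{proof}

\begin{lemma}\label{l-2sat}
We can decide in polynomial time whether $G$ has an $L$-colouring.
\end{lemma}

\begin{proof}
We will assign each non-free vertex to a block containing it. There is a choice only for ports, and we represent it by one Boolean variable per port. Consider each block $B$ and each clique $Q\subseteq B$ of non-free vertices that includes at most two ports and has no $L_B$-colouring. For each such pair we introduce the clause
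\[
\text{``some port in $Q$ is not assigned to $B$''.}
\]
If $Q$ has no port, this clause is empty and hence false. Cliques have at most five vertices, so we obtain a $2$-SAT formula in polynomial time. It remains to show that the formula is satisfiable if and only if $G$ has an $L$-colouring.

Let $c$ be an $L$-colouring. Each non-free vertex $v$ lies in a piece $(c(v),K)$, and we assign it to the block $B$ containing $K$. Then $c(v)\in L_B(v)$. A clique all of whose vertices are assigned to $B$ thus has an $L_B$-colouring, so every clause is satisfied.

Conversely, take a satisfying assignment, and let $A_B$ be the set of vertices assigned to $B$. By Lemma~\ref{l-clique}, each $G[A_B]$ has an $L_B$-colouring. We combine these colourings. If two adjacent vertices both got colour $i$, they would lie in the same piece $(i,K)$. Both would then be assigned to the unique block $B$ containing $K$, which is impossible as $G[A_B]$ is properly coloured. Finally, give each free vertex a colour $i$ for which it is isolated in $G[W_i]$. None of its neighbours has $i$ in its list, so we obtain an $L$-colouring of $G$.
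\end{proof}

\noindent
We can now assemble the algorithm.

\begin{proof}[Proof of Theorem~\ref{t-alg}]
Let $G$ be $(P_4+rP_2)$-free, and let $S_i$ be the independent set of vertices precoloured $i$. If $G$ contains $K_6$, we answer no. Otherwise we compute the family of Lemma~\ref{l-containers}. For every tuple $(W_1,\ldots,W_5)$ of its members with $S_i\subseteq W_i$ for all $i$, we form the tuple
\[
(W_1\setminus N(S_1),\ldots,W_5\setminus N(S_5)).
\]
This is a state, by repeated use of Lemma~\ref{l-shrink}. We apply Lemma~\ref{l-branch} to it, and Lemma~\ref{l-2sat} to each resulting reduced state. We answer yes if and only if $G$ has an $L$-colouring for one of these reduced states. The total running time is polynomial.

Suppose that the precolouring extends to $G$. Enlarging the five colour classes to maximal independent sets gives a cover $(I_1,\ldots,I_5)$ with $S_i\subseteq I_i$. One of the initial states admits this cover, and hence so does one of the reduced states. Giving each vertex $v$ a colour $i$ with $v\in I_i$ yields an $L$-colouring for that state.

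Conversely, take an $L$-colouring for one of the reduced states. For each $i$, no vertex of $N(S_i)$ has colour $i$. So we may recolour $S_i$ with $i$, simultaneously for all $i$, and this extends the precolouring to $G$.
\end{proof}

\section{The Proof of Theorem~\ref{t-hard}}\label{s-hard}

We build an instance of {\sc List $5$-Colouring} and remove the lists in the standard way, by attaching a clique. As in the reduction of Couturier et al.~\cite{CGKP15}, variables and clauses use disjoint sets of colours, so that they can be made complete to each other. To prevent the attached clique from creating an induced $P_4+P_3$, we need to restrict how negations occur.

A CNF formula is {\it special} if each clause has one of the forms $x\vee y$, $\ x\vee y\vee\neg z$ or $\neg x\vee\neg y$, with distinct variables, and each variable occurs negated at most once.

\begin{lemma}\label{l-sat}
Deciding whether a special formula is satisfiable is \NP-complete.
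\end{lemma}

\begin{proof}
Take a $3$-SAT formula with three distinct literals in each clause. Introduce a variable $x_\ell$ for each literal $\ell$, and the clause $\neg x_v\vee\neg x_{\neg v}$ for each original variable $v$. Replace each clause $\ell_1\vee\ell_2\vee\ell_3$ by $x_{\ell_1}\vee x_{\ell_2}\vee\neg z$ and $z\vee x_{\ell_3}$, where $z$ is a new variable. The resulting formula is special. It is satisfiable exactly when some set of literals without a complementary pair meets every original clause, that is, when the original formula is satisfiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-hard}]
Given a special formula $\varphi$, we construct a graph $F$ with lists $L$.
\begin{itemize}
\item Each variable $x$ is a vertex with list $\{4,5\}$.
\item For each clause $x\vee y$, add a path $x\,a_1\,c\,a_2\,y$, where the new vertices $a_1,c,a_2$ have lists $\{1,5\},\{1,2\},\{2,5\}$, respectively.
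\item For each clause $x\vee y\vee\neg z$, add a path of the same kind, but give $c$ the list $\{1,2,3\}$. Also add a vertex $a_3$ with list $\{3,4\}$ adjacent to $c$ and $z$.
\item For each clause $\neg x\vee\neg y$, add a path from $x$ to $y$, called a {\it negative path}, whose six new inner vertices have, in order, the lists
\[
\{3,4\},\quad\{1,3\},\quad\{1,5\},\quad\{2,5\},\quad\{2,3\},\quad\{3,4\}.
\]
\end{itemize}

Interpret colour~$4$ on a variable as true and colour~$5$ as false. Consider a clause of one of the first two kinds. The vertex $a_p$ is forced to take colour $p$ if the $p$-th literal is false, and may take either of its colours otherwise. So the colouring extends to the new vertices exactly when the clause is satisfied. On a negative path, if $x$ is true, the inner vertices are forced to take colours $3,1,5,2,3,4$, and so $y$ must be false. That colouring is valid whenever $y$ is false, and $4,3,1,5,2,3$ is valid whenever $x$ is false. Hence $F$ has an $L$-colouring if and only if $\varphi$ is satisfiable.

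Let $X$ be the set of variables. Let $A_1,A_2,A_3$ be the sets of vertices with lists $\{1,5\}$, $\{2,5\}$, $\{3,4\}$, respectively, and put $A=A_1\cup A_2\cup A_3$. Let $C$ be the set of remaining vertices; their lists are subsets of $\{1,2,3\}$. Let $C'\subseteq C$ consist of the vertices with list $\{1,3\}$. We construct $G$ from $F$ in two steps. First, add all edges
\[
\text{between $X$ and $C$,}\qquad\text{between $A_3$ and $A_1\cup A_2$,}\qquad\text{between $C'$ and $A_2$.}
\]
We call these edges {\it extra}. Each of them joins two vertices with disjoint lists. Second, add a clique $\{q_1,\ldots,q_5\}$, and join $q_i$ to every $v\in V(F)$ with $i\notin L(v)$. In a $5$-colouring of $G$ we may assume that $q_i$ has colour $i$. So $G$ is $5$-colourable if and only if $\varphi$ is satisfiable.

It remains to prove that $G$ is $(P_4+P_3)$-free. The set of non-neighbours of $q_i$ is $V_i=\{v\in V(F): i\in L(v)\}$. Each of the sets
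\[
A_1\cup C,\qquad A_2\cup(C\setminus C'),\qquad A_3\cup C,\qquad A_3\cup X
\]
induces a subgraph of $G$ of maximum degree at most~$1$. For the last set, this holds because each variable occurs negated at most once. These sets contain $V_1,V_2,V_3,V_4$, respectively. Each component of $G[V_5]=G[X\cup A_1\cup A_2]$ is a star centred in $X$ or a single edge.

Suppose that $G$ has anticomplete induced paths $P$ and $R$ on four and three vertices, respectively. Every $G[V_i]$ is $P_4$-free, so $R$ contains no $q_i$. If $P$ contains $q_i$, then $R$ lies in $V_i$. This forces $i=5$, and $R$ meets both $X$ and $A_1\cup A_2$. A neighbour of $q_5$ on $P$ is then not another $q_j$, so it lies in $C\cup A_3$ and has a neighbour in $R$, a contradiction. Hence both $P$ and $R$ lie in $V(F)$.

We claim that $P$ has an extra edge. Otherwise $P$ is a path of $F$. As $X\cup C$ is independent in~$F$, some inner vertex $a$ of $P$ lies in $A$. It has exactly two neighbours in $F$. Both are on $P$, so they are non-adjacent in $G$. Thus they do not form a pair from $X\times C$ or from $C'\times A_2$. The only remaining possibility is that $a$ is the vertex with list $\{2,5\}$ on a negative path. The vertex of $P$ at distance~$2$ from $a$ then lies in $C'$ or in $A_3$. In both cases it is adjacent to $a$ in $G$, a contradiction.

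Before considering the three kinds of extra edge, we record two facts. The graph $G[X\cup C]$ is complete bipartite, so it is $P_4$-free and each of its induced $P_3$s meets both $X$ and $C$. In $G[A]$, the independent set $A_3$ is complete to $A_1\cup A_2$, which induces a graph of maximum degree at most~$1$. So $G[A]$ is $P_4$-free and each of its induced $P_3$s meets both $A_3$ and $A_1\cup A_2$.
\begin{itemize}
\item If $P$ has an edge between $X$ and $C$, then $R$ lies in $A$. So $R$ meets both $A_3$ and $A_1\cup A_2$, which forces $P$ into the $P_4$-free graph $G[X\cup C]$.
\item If $P$ has an edge between $A_3$ and $A_1\cup A_2$, then $R$ lies in $X\cup C$. So $R$ meets both $X$ and~$C$, which forces $P$ into the $P_4$-free graph $G[A]$.
\item If $P$ has an edge between $C'$ and $A_2$, then $R$ avoids $X\cup A_2\cup A_3$. So $R$ lies in the $P_3$-free graph $G[A_1\cup C]$.
\end{itemize}
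Each case is a contradiction. Thus $G$ is $(P_4+P_3)$-free, and the theorem follows from Lemma~\ref{l-sat}.
\end{proof}

\section{Conclusions}\label{s-con}

We determined the complexity of {\sc $5$-Colouring} and {\sc $5$-Precolouring Extension} for $H$-free graphs for every graph $H$. Together with earlier work, this classifies both problems for every $k\geq 5$ (Corollary~\ref{c-main}). The corollary does not address $k\in\{3,4\}$, for which we refer to the summary in~\cite{Rz26}.

Two questions arise from our proof. First, the exponent of our running time is large even for $r=1$, because of the constants in Lemmas~\ref{l-containers} and~\ref{l-branch}. Is there an algorithm with a small exponent for $(P_4+P_2)$-free graphs? Second, Lemmas~\ref{l-shrink}--\ref{l-nest} hold for any fixed number of colours after adjusting the constants. The number five is needed only to show that a vertex lies in at most two blocks and that two ports suffice in Lemma~\ref{l-clique}. Can the block structure be used when there are more colours but the clique number is small? For example, the hard instances in~\cite{Rz26} contain $K_6$, and we do not know the complexity of {\sc $6$-Colouring} for $(K_6,P_4+P_2)$-free graphs.

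\end{document}
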